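\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deft}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\WL}{\mathcal{W}_{\mathrm{Lip}}}
\newcommand{\Hp}{H_{\overline{\phi}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular values of Hankel operators]{Termwise estimates and a Weyl law for the singular values of Hankel operators on Bergman spaces}
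\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A^2_\omega$ be a weighted Bergman space on the unit disc, with kernel $K$, and let $\tau_\omega(z)=(\omega(z)K(z,z))^{-1/2}$. We assume only that $\tau_\omega$ is comparable to a Lipschitz function vanishing on the circle. We prove that the $n$-th singular value of the Hankel operator $\Hp$ is comparable to the value at $n$ of the decreasing rearrangement of $\tau_\omega|\phi'|$. The constants are independent of $n$ and of the analytic function $\phi$. This removes two hypotheses from the trace estimates of Bourass, El-Fallah, Marrhich and Naqos: the convexity of the test function and the subharmonicity conditions on the weight. When $\omega=e^{-\varphi}$ and $\Delta\varphi$ varies slowly, we find the exact asymptotics of $s_n(\Hp)$ for every compact $\Hp$, with no symmetry assumption on $\omega$.
\end{abstract}
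\maketitle

\section{Introduction}

The spectral theory of Hankel operators with anti-analytic symbols on Bergman spaces began with Axler's criteria for boundedness and compactness \cite{Ax}. Arazy, Fisher and Peetre \cite{AFP} then characterized membership in the Schatten classes, and Engli\v{s} and Rochberg \cite{ER} computed the Dixmier trace. Galanopoulos and Pau \cite{GP} treated rapidly decreasing radial weights. The first general results on the decay of the singular values are due to Bourass, El-Fallah, Marrhich and Naqos \cite{BEMN}. In this paper we determine each singular value up to a constant factor and, for slowly varying weights, up to a factor tending to one.

A weight is a measurable function $\omega>0$ on the unit disc $\DD$ such that $\omega$ and $1/\omega$ are locally bounded. Let $dA$ be the Lebesgue measure and $L^2_\omega=L^2(\DD,\omega\,dA)$. The Bergman space $A^2_\omega$, which we suppose nontrivial, consists of the holomorphic functions in $L^2_\omega$. We write $K$ for its reproducing kernel and $P_\omega$ for the orthogonal projection onto it. For $\phi$ holomorphic on $\DD$, the Hankel operator is
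$$\Hp f=\overline\phi f-P_\omega(\overline\phi f),$$
and $s_1(\Hp)\ge s_2(\Hp)\ge\cdots$ are its singular values. Following \cite{BEMN}, put
$$\tau_\omega(z)=\big(\omega(z)K(z,z)\big)^{-1/2},\qquad d\lambda_\omega=\tau_\omega^{-2}\,dA,$$
and let $\mathcal B_0^\omega$ be the space of holomorphic $\phi$ with $\tau_\omega|\phi'|\to0$ at the boundary. The distribution function and the decreasing rearrangement of $\tau_\omega|\phi'|$ are
$$\cR_{\phi,\omega}(t)=\lambda_\omega\{\tau_\omega|\phi'|>t\},\qquad \cR^+_{\phi,\omega}(x)=\sup\{t>0:\ \cR_{\phi,\omega}(t)\ge x\}.$$

The main theorem of \cite{BEMN} concerns a class $\cW^*$ of weights, recalled in Section \ref{s:pre}. It states that
\begin{equation}\label{trace}
\int_\DD h\big(B^{-1}\tau_\omega|\phi'|\big)\,d\lambda_\omega\le \Tr h(|\Hp|)\le\int_\DD h\big(B\tau_\omega|\phi'|\big)\,d\lambda_\omega
\end{equation}
for all increasing \emph{convex} functions $h$ with $h(0)=0$. Convex functions detect only the partial sums $s_1+\dots+s_n$. For this reason the two-sided estimates of $s_n(\Hp)$ in \cite{BEMN} require $\cR^+_{\phi,\omega}\asymp1/\Psi$, where $\Psi$ increases and $\Psi(x)/x^\gamma$ decreases for some $\gamma<1$. Fan, Wang and Zeng \cite{FWZ} extended this approach to general symbols, replacing $\tau_\omega|\phi'|$ by the local distance to the analytic functions. Recently Liu, Wang and Xia \cite{LWX} completed the characterization of the estimate $s_n=O(1/\Psi(n))$, for general symbols and every $\gamma>0$. All these results on Bergman spaces assume $\omega\in\cW^*$ and compare $s_n$ with a prescribed regular sequence.

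For anti-analytic symbols, we show that neither restriction is needed.

\begin{deft}
A weight $\omega$ belongs to $\WL$ if $\tau_\omega$ is comparable on $\DD$ to a Lipschitz function on $\overline\DD$ which vanishes on $\TT=\partial\DD$.
\end{deft}

This class contains $\cW^*$, and also the class $\cW\supset\cW^*$ of \cite{EMMN}.

\begin{thm}\label{A}
Let $\omega\in\WL$. There is $B\geq1$, depending only on $\omega$, such that for every $\phi\in\mathcal B_0^\omega$,
$$B^{-1}\,\cR^+_{\phi,\omega}(n)\le s_n(\Hp)\le B\,\cR^+_{\phi,\omega}(n),\qquad n\ge1.$$
Moreover, \eqref{trace} holds for every nondecreasing $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$.
\end{thm}

No regularity of $\cR^+_{\phi,\omega}$ is assumed, and the index $n$ is the same on both sides. To our knowledge the statement is new even for $\omega=1$. The hypothesis on $\tau_\omega$ cannot be dropped: the theorem fails for a weight with $\tau_\omega^2\asymp(1-|z|)^2\log\frac e{1-|z|}$ (Proposition \ref{sharp}).

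The subharmonicity conditions in the definition of $\cW^*$ serve to solve the $\db$-equation. The next result shows that the size of the kernel on the diagonal already suffices for this.

\begin{thm}\label{B}
Let $\omega\in\WL$. If $\tau_\omega g\in L^2_\omega$, then the equation $\db v=g$ has a solution with $\|v\|_\omega\le C\|\tau_\omega g\|_\omega$, where $C$ depends only on $\omega$.
\end{thm}

We turn to exact asymptotics. In \cite{BEMN} they are obtained for radial weights and for symbols with the critical decay, once the asymptotics of $s_n(H_{\overline z})$ are known. We prove a Weyl law valid for all symbols. Throughout, $\Delta=\partial\db$.

\begin{thm}\label{C}
Let $\omega=e^{-\varphi}$ with $\varphi\in C^2(\DD)$ and $\Delta\varphi>0$. Suppose that there is a positive function $\rho\in C^1(\DD)$ such that
\begin{equation}\label{slow}
\rho\to0,\qquad\nabla\rho\to0,\qquad\rho^2\Delta\varphi\to1\qquad(|z|\to1).
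\end{equation}
Let $\phi\in\mathcal B_0^\omega$ be nonconstant, and let $F^+$ be the decreasing rearrangement of $F=|\phi'|/\sqrt{\Delta\varphi}$ with respect to $d\mu=\pi^{-1}\Delta\varphi\,dA$. Then
$$s_n(\Hp)\sim F^+(n),\qquad n\to\infty.$$
\end{thm}

Condition \eqref{slow} holds for the usual exponential weights. It fails for the standard weights $(1-|z|^2)^\alpha$, so Theorem \ref{C} does not contain the asymptotic formula of \cite{BEMN} for them. An explicit formula for nonradial weights is given in Corollary \ref{explicit}.

The proofs count eigenvalues of Toeplitz operators whose symbols are cut-off functions. We do this by comparing $\Tr T$ with $\Tr T^2$, as in Landau's work \cite{La}. The count equals the $\lambda_\omega$-integral of the cut-off, up to a boundary term. The main point is to choose the cut-off, between two level sets of $\tau_\omega|\phi'|$, so that the boundary term is smaller than the area left unused. This is possible because $\log|\phi'|$ is harmonic away from the zeros of $\phi'$. Green's formula on such level sets was used for another purpose by Kulikov \cite{Ku}. We also borrow Ward's equation from random matrix theory \cite{AKM}. The comparison of $\Hp^*\Hp$ with a Toeplitz operator is the one used in \cite{BEMN}.

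Section \ref{s:pre} contains the properties of the kernel that we need. Theorem \ref{B} is proved in Section \ref{s:dbar}, and the cut-off functions are constructed in Section \ref{s:level}. Sections \ref{s:est} and \ref{s:asym} contain the proofs of Theorems \ref{A} and \ref{C}. Two examples are given in Section \ref{s:ex}.

We write $X\lesssim Y$ when $X\le CY$, and $X\asymp Y$ when also $Y\lesssim X$. Constants depend only on $\omega$, unless a subscript indicates otherwise. For a compact operator $T$ we put $n(s,T)=\#\{n:s_n(T)>s\}$.

\section{Preliminaries}\label{s:pre}

\subsection{The class $\WL$}
Weights in the class $\cW$ of \cite{EMMN} satisfy $\tau_\omega(z)\lesssim1-|z|$ and, for some $\eta>0$,
$$\tau_\omega(\zeta)\asymp\tau_\omega(z)\qquad\text{when }|\zeta-z|\le\eta\tau_\omega(z),$$
together with further conditions on the kernel off the diagonal. The subclass $\cW^*$ requires in addition that $\varphi=-\log\omega$ be $C^2$ and satisfy a curvature condition of H\"ormander or Berndtsson type.

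The two conditions stated on $\tau_\omega$ imply that the $1$-Lipschitz function $\inf_\zeta(\tau_\omega(\zeta)+|z-\zeta|)$ is comparable to $\tau_\omega$. Hence $\cW^*\subset\cW\subset\WL$. In particular, $\WL$ contains the standard, harmonic and exponential weights listed in \cite[Section 2.1]{BEMN}, and all weights comparable to them.

From now on $\omega\in\WL$. We drop the subscript in $\tau_\omega$, $\lambda_\omega$ and $\|\cdot\|_\omega$. We fix a function $\sigma\asymp\tau$ which vanishes on $\TT$ and has Lipschitz constant at most $1/100$. We write
$$D_t(a)=D(a,t\sigma(a)),\qquad K(z)=K(z,z),\qquad K_a=K(\cdot,a),\qquad k_a=K_a/\|K_a\|.$$
For $t\le10$ we have $D_t(a)\Subset\DD$ and $\sigma\asymp\sigma(a)$ on $D_t(a)$. If $f\in A^2_\omega$ and $f(a)=0$, then $f/(z-a)\in A^2_\omega$.

\subsection{Ward's equation}
The following identity is a form of Ward's equation \cite{AKM}. We include a direct proof.

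\begin{lem}\label{ward}
Let $W(z,\zeta)=|k_z(\zeta)|^2\omega(\zeta)$ and $\mathcal C_\omega(z)=\int_\DD\frac{W(z,\zeta)}{z-\zeta}\,dA(\zeta)$. Then $|\mathcal C_\omega|\lesssim1/\sigma$ and, in the sense of distributions,
$$\pi\tau^{-2}=\Delta\log K(z)+\db\,\mathcal C_\omega .$$
\end{lem}
\begin{proof}
We have $W(z,\zeta)\le\tau(\zeta)^{-2}$ and $\int W(z,\zeta)\,dA(\zeta)=1$. The bound follows by splitting the integral at $|\zeta-z|=\sigma(z)$.

Let $g_z=\db_z(K_z/K(z))\in A^2_\omega$. Differentiation gives $g_z(z)=0$ and $g_z'(z)=\Delta\log K(z)$. For fixed $\zeta$,
$$\db_z\frac{W(z,\zeta)}{z-\zeta}=\pi\tau(\zeta)^{-2}\delta_\zeta+\frac{g_z(\zeta)}{z-\zeta}K(z,\zeta)\omega(\zeta).$$
Pair this with a test function in $z$ and integrate in $\zeta$. Fubini's theorem applies because $\|g_z\|$ and $\|K_z\|$ are locally bounded. The function $\zeta\mapsto g_z(\zeta)/(z-\zeta)$ lies in $A^2_\omega$. By the reproducing property, the last term therefore integrates to $-g_z'(z)$.
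\end{proof}

\begin{lem}\label{local}
For each $a\in\DD$ there is a zero-free holomorphic function $e_a$ on $D_{10}(a)$ such that $|e_a(z)|^2\asymp K(z)$ there. Consequently, on $D_{10}(a)$,
\begin{equation}\label{ea}
|e_a|^2\omega\asymp\sigma(a)^{-2},\qquad |f/e_a|\lesssim\|f\|\quad(f\in A^2_\omega).
\end{equation}
Moreover, $|\nabla\log(K/|e_a|^2)|\lesssim1/\sigma(a)$ at the point $a$.
\end{lem}
\begin{proof}
On $D=D_{10}(a)$ the functions
$$p_1(z)=2\int_D\log\frac{|z-\zeta|}{\sigma(a)}\,d\lambda(\zeta),\qquad p_2(z)=\frac1\pi\int_D\frac{\mathcal C_\omega(\zeta)}{\overline z-\overline\zeta}\,dA(\zeta)$$
are uniformly bounded. They satisfy $\Delta p_1=\pi\tau^{-2}$ and $\Delta p_2=\db\,\mathcal C_\omega$. By Lemma \ref{ward}, $\log K-p_1+\operatorname{Re}p_2$ is harmonic, so it has the form $\log|e_a|^2$.

If $(f_j)$ is an orthonormal basis of $A^2_\omega$, then $K/|e_a|^2=\|(f_j/e_a)_j\|_{\ell^2}^2\asymp1$. Cauchy's estimate for this $\ell^2$-valued function gives the last assertion.
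\end{proof}

\subsection{The weight $\sigma^2\omega$}
The function $\phi'f$ is naturally measured with the weight $\tw=\sigma^2\omega$. We mark with a tilde the objects attached to this weight.

\begin{lem}\label{second}
We have $\widetilde\tau\asymp\sigma$, so $\tw\in\WL$. For every compactly supported Lipschitz function $\chi$,
\begin{equation}\label{density}
\Big|\int\chi\,d\widetilde\lambda-\int\chi\,d\lambda\Big|\lesssim\int\frac{|\nabla\chi|}{\sigma}\,dA .
\end{equation}
\end{lem}
\begin{proof}
The mean value inequality for $|f/e_a|^2$ on $D_1(a)$ gives $\widetilde K(a)\lesssim K(a)/\sigma(a)^2$. For the converse, put
$$\eta(a)=\sup\big\{\sigma(a)|f'(a)|/\|K_a\|:\ f(a)=0,\ \|f\|\le1\big\}.$$
Let $x=(z-a)/\sigma(a)$ and $Qf=(f-\langle f,k_a\rangle k_a)/x$. By \eqref{ea} and Schwarz's lemma on $D_1(a)$, the operator $Q$ has norm at most $C_0$ on $A^2_\omega$, for some constant $C_0\geq1$. Suppose that $f(a)=0$ and $\|f\|\le1$. Since $\sigma(z)\le\sigma(a)+|z-a|$, we get $\|f/(z-a)\|_{\tw}\le C_0+1$. Hence $\widetilde K(a)\gtrsim\eta(a)^2K(a)/\sigma(a)^2$, and we must show that $\eta(a)\gtrsim1$.

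By the definition of $\eta$, $|\langle Qf,k_a\rangle|\le\eta(a)\|f\|$ for all $f\in A^2_\omega$. Iterating the identity $f=\langle f,k_a\rangle k_a+xQf$ gives $f=k_a\sum_{j\ge0}\langle Q^jf,k_a\rangle x^j$ for $|x|<1/C_0$. With $c=1/(2C_0)$ we obtain
\begin{equation}\label{rankone}
|f-\langle f,k_a\rangle k_a|\le\eta(a)\|f\|\,|k_a|\qquad\text{on }D_c(a).
\end{equation}
In particular $k_a$ has no zero in $D_c(a)$.

Let $z\in D_{c/2}(a)$, $f(z)=0$ and $\|f\|\le1$. Then \eqref{rankone} gives $|\langle f,k_a\rangle|\le\eta(a)$, and so $|f/e_a|\lesssim\eta(a)$ on $D_c(a)$. By Cauchy's estimate, $\eta(z)\le C_1\eta(a)$.

Now put $a_0=a$ and $a_{j+1}=a_j+c\sigma(a_j)/3$. The discs $D_{c/8}(a_j)$ are disjoint. So for some $N$ independent of $a$, the set $V=\bigcup_{j<N}D_c(a_j)$ satisfies $\lambda(V)\ge2$. If $\|f\|\le1$, then by \eqref{rankone},
$$\frac{|f(z)|}{\|K_z\|}\le\frac{|f(a_j)|}{\|K_{a_j}\|}+C_1^j\eta(a),\qquad z\in D_c(a_j).$$
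If in addition $f(a)=0$, it follows that $|f(z)|\le C_2\eta(a)\|K_z\|$ on $V$. Taking the supremum over such $f$, we get $K-|k_a|^2\le C_2^2\eta(a)^2K$ on $V$. Integration against $\omega\,dA$ gives $\lambda(V)-1\le C_2^2\eta(a)^2\lambda(V)$. Thus $\eta(a)\gtrsim1$, and $\widetilde K\asymp K/\sigma^2$.

The gradient estimate of Lemma \ref{local} therefore holds for $\widetilde K$ with the same $e_a$. Hence $|\nabla\log(\widetilde K/K)|\lesssim1/\sigma$. Lemma \ref{ward}, applied to both weights, gives
$$\pi(\widetilde\tau^{-2}-\tau^{-2})=\db\big(\partial\log(\widetilde K/K)+\mathcal C_{\tw}-\mathcal C_\omega\big),$$
and \eqref{density} follows by integration by parts.
\end{proof}

\section{The $\db$-equation and compactness of Hankel operators}\label{s:dbar}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\|\cdot\|_*$ be the norm of $L^2(\omega^{-1}dA)$. We shall prove that
\begin{equation}\label{dual}
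\|\psi/\sigma\|_*\lesssim\|\db\psi\|_*
\end{equation}
for all compactly supported Lipschitz functions $\psi$. This suffices. Indeed, the functional $\db\psi\mapsto-\int g\psi\,dA$ then has norm at most $C\|\sigma g\|$. By the Hahn--Banach theorem it is represented by some $v\in L^2_\omega$, and this $v$ solves $\db v=g$.

We first prove \eqref{dual} with the left side restricted to one layer $\Lambda_r=\{r\le\sigma<2r\}$. The function $\Pi(z,\zeta)=K(z,\zeta)\sqrt{\omega(z)\omega(\zeta)}$ is the kernel of an orthogonal projection of $L^2(dA)$, and $|\Pi(z,\zeta)|\lesssim1/(\sigma(z)\sigma(\zeta))$. Put $y=\omega^{-1/2}\db\psi$. The Cauchy--Pompeiu formula for $\psi K_\zeta$ at the point $\zeta$ gives
$$\frac{|\psi(\zeta)|}{\sigma(\zeta)\sqrt{\omega(\zeta)}}\lesssim\Big|\int\frac r{\zeta-z}\,\Pi(z,\zeta)\,y(z)\,dA(z)\Big|,\qquad\zeta\in\Lambda_r .$$
Choose $\theta\in C_c^\infty(\DD)$ equal to $1$ near $0$. Write $1/x=\theta(x)/x+m(x)$, where $x=(\zeta-z)/r$.

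For $\zeta\in\Lambda_r$, the first term contributes a kernel bounded by $Cr^{-1}|z-\zeta|^{-1}\one_{\{|z-\zeta|<r\}}$. It defines a uniformly bounded operator on $L^2(dA)$.

For the second term, note that $\db m\in C_c^\infty(\CC)$ and that $m$ vanishes at infinity. So the Fourier transform $\widehat m(\xi)$ is a Schwartz function divided by $\xi$, and it is integrable on $\CC$. By Fourier inversion, the operator with kernel $m((\zeta-z)/r)\Pi(z,\zeta)$ is an integral, against $\widehat m$, of unitary conjugates of a projection. Its norm is bounded independently of $r$. We have proved that
\begin{equation}\label{layer}
\|\one_{\Lambda_r}\psi/\sigma\|_*\lesssim\|\db\psi\|_*,\qquad r>0.
\end{equation}

To sum over the layers we use the IMS localization method \cite[Section 3.1]{CFKS}. Let $\Theta(t)=\cos(\pi t/2)\one_{[-1,1]}(t)$ and $\theta_j=\Theta(N^{-1}\log_2\sigma-j)$ for $j\in\mathbb Z$. Then $\sum\theta_j^2=1$ and $\sum|\nabla\theta_j|^2\lesssim(N\sigma)^{-2}$. Each $\theta_j$ is supported in $2N+1$ layers. Applying \eqref{layer} to each $\theta_j\psi$, we get
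$$\|\psi/\sigma\|_*^2\le CN\sum_j\|\db(\theta_j\psi)\|_*^2\le C'N\|\db\psi\|_*^2+\frac{C'}N\|\psi/\sigma\|_*^2 .$$
Taking $N>2C'$ proves \eqref{dual}.
\end{proof}

Since $v-P_\omega v$ is the solution of least norm of its $\db$-equation, Theorem \ref{B} gives
\begin{equation}\label{minimal}
\|v-P_\omega v\|\lesssim\|\sigma\db v\|,\qquad v\in L^2_\omega .
\end{equation}
By Lemma \ref{second}, the same holds for $\tw$.

For a bounded function $b\ge0$, let $T_bf=P_\omega(bf)$ be the Toeplitz operator on $A^2_\omega$. Then $\langle T_bf,f\rangle=\int b|f|^2\omega\,dA$ and $\Tr T_b=\int b\,d\lambda$.

\begin{prop}\label{compact}
Let $\phi\in\mathcal B_0^\omega$. Then $\Hp$ is densely defined and extends to a compact operator on $A^2_\omega$. It satisfies $\db\Hp f=\overline{\phi'}f$ and
\begin{equation}\label{HT}
\Hp^*\Hp\le C\,T_{\sigma^2|\phi'|^2}.
\end{equation}
\end{prop}
\begin{proof}
We check that $\phi K_a\in L^2_\omega$. Let $\theta=\min(|\phi|,M)$. By \eqref{minimal}, $\|\theta f-P_\omega(\theta f)\|\le C_\phi\|f\|$ for $f\in A^2_\omega$, uniformly in $M$. The mean value inequality near $a$ then gives
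$$|\langle f,\theta K_a\rangle|=|P_\omega(\theta f)(a)|\le C_{\phi,a}\|f\|.$$
So both $P_\omega(\theta K_a)$ and $\theta K_a-P_\omega(\theta K_a)$ remain bounded as $M\to\infty$, which proves the claim.

The formula for $\db\Hp f$ holds on the span of the kernels, and \eqref{minimal} gives \eqref{HT} there. Both extend by continuity. A Toeplitz operator whose symbol tends to $0$ at the boundary is compact, so $\Hp$ is compact.
\end{proof}

\section{Level sets and cut-off functions}\label{s:level}

A \emph{cut-off} is a Lipschitz function $\chi:\DD\to[0,1]$ with compact support.

No weight appears in this section, and all constants are absolute. We call $(q,g)$ an \emph{admissible pair} if $q>0$ is $1$-Lipschitz on $\DD$, $g$ is holomorphic, and both $q$ and $q|g|$ tend to $0$ at the boundary. In that case $q\le1-|z|$, and we put
$$u=\log(q|g|),\qquad d\nu=q^{-2}dA,\qquad\Gamma=\{u=0\}.$$
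The sets $\{u\ge t\}$ are compact, and $\log|g|$ is harmonic near them. Therefore
\begin{equation}\label{orth}
\int\nabla\xi\cdot\nabla\log|g|\,dA=0
\end{equation}
for every Lipschitz function $\xi$ supported in one of them.

\begin{lem}\label{energy}
For real $t_1<t_2$,
$$\int_{\{t_1<u<t_2\}}\big(|\nabla u|^2+|g'/g|^2\big)\,dA\le\nu\{t_1<u<t_2\}.$$
\end{lem}
\begin{proof}
Take $\xi=\min((u-t_1)_+,t_2-t_1)$ in \eqref{orth}. It shows that $\nabla u$ and $\nabla\log|g|$ are orthogonal in $L^2(\{t_1<u<t_2\})$. Their difference is $\nabla\log q$, which has length at most $1/q$.
\end{proof}

\begin{lem}\label{net}
Let $0<\eps\le1$. Let $Z\subset\Gamma$ be maximal such that the discs $D(a,\eps q(a)/4)$, $a\in Z$, are disjoint. Then
$$\#Z\le16\,\eps^{-2}\,\nu\{|u|<\eps\},$$
and for each $\zeta\in\Gamma$ there is $a\in Z$ with $|\zeta-a|\le\frac23\eps q(\zeta)$.
\end{lem}
\begin{proof}
Let $r=\eps/4$. By maximality, some $a\in Z$ satisfies $|\zeta-a|\le r(2q(\zeta)+|\zeta-a|)$. This gives the last assertion.

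For $a\in Z$, consider the map
$$z\longmapsto\Big(\frac{z-a}{q(a)},\ \frac{g(z)}{g(a)}-1\Big)\in\CC^2 .$$
Let $V_a\subset D(a,rq(a))$ be the preimage of the ball of radius $r$ centered at $0$. On $V_a$ the ratios $q/q(a)$ and $|g/g(a)|$ lie between $1-r$ and $1+r$, so $|u|<\eps$ there. By Lelong's inequality \cite[\S15]{Ch}, a closed analytic curve in a ball of radius $r$ which passes through the center has area at least $\pi r^2$. Hence
$$\pi r^2\le\int_{V_a}\Big(\frac1{q(a)^2}+\Big|\frac{g'}{g(a)}\Big|^2\Big)dA\le\frac{25}{16}\int_{V_a}\Big(\frac1{q^2}+\Big|\frac{g'}g\Big|^2\Big)dA .$$
Sum over $a\in Z$ and apply Lemma \ref{energy}.
\end{proof}

The next result is the key step. The set $G$ in its statement is the unused area mentioned in the introduction.

\begin{prop}\label{cut}
Let $0<\eps\le1/4$ and $\delta>0$. There is $M_0=M_0(\eps,\delta)$ with the following property. Let $(q,g)$ be admissible with $\max u\ge0$, let $M\ge1$, and put $m=M\nu$. In each of the two cases below there is a cut-off $\chi$ such that
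\begin{equation}\label{gain}
m\{0<\chi<1\}+\int|\nabla\chi|^2dA\le\delta\,m(G),\qquad m(G)\ge\frac{M\eps^2}{256}.
\end{equation}
\begin{enumerate}
\item[(a)] If $b\ge4\eps$ and $bM\ge M_0$, we can take $\one_{\{u\ge b\}}\le\chi\le\one_{\{u>0\}}$ and $G=\{u>-\eps,\ \chi=0\}$.
\item[(b)] If $M\ge M_0$, we can take $\one_{\{u\ge0\}}\le\chi\le\one_{\{u>-2\eps\}}$ and $G=\{u<\eps,\ \chi=1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case we first construct a cut-off $v$ of small energy lying between the required indicator functions. Then $\chi$ is obtained by truncating $v$. Note that $\Gamma\ne\emptyset$.

\smallskip
\emph{Step 1: the function $v$ in case} (a). Put
$$q^\sharp(z)=\inf\{q(\zeta)+|z-\zeta|:\ u(\zeta)\le0\},\qquad u^\sharp=\log(q^\sharp|g|).$$
Then $q^\sharp\ge q$, with equality on $\{u\le0\}$. So $(q^\sharp,g)$ is admissible and $\{u^\sharp=0\}=\Gamma$. Let $Z$ be given by Lemma \ref{net} for this pair. Then
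\begin{equation}\label{Za}
1\le\#Z\le16\eps^{-2}\nu\{|u^\sharp|<\eps\}.
\end{equation}
Put $q_Z(z)=\min_{a\in Z}(q(a)+|z-a|)$ and $U=\log(q_Z|g|)$. Clearly $U\ge u$.

Suppose that $u(z)\ge0\ge u(\zeta)$. The segment $[\zeta,z]$ contains a point $\zeta'\in\Gamma$, and some $a\in Z$ satisfies $|a-\zeta'|\le\frac23\eps q(\zeta')$. Thus
$$q_Z(z)\le\big(1+\tfrac43\eps\big)\big(q(\zeta')+|z-\zeta'|\big)\le\big(1+\tfrac43\eps\big)\big(q(\zeta)+|z-\zeta|\big).$$
This shows that $U\le u^\sharp+\frac43\eps$ on $\{u\ge0\}$. Define
$$v=\min\Big(1,\frac{(U-3\eps)_+}{b-3\eps}\Big)\quad\text{on }\{u>0\},\qquad v=0\quad\text{elsewhere}.$$
Then $v$ vanishes on $\{u^\sharp<\eps\}$, which is a neighborhood of $\Gamma$. So $v$ is a cut-off, $\one_{\{u\ge b\}}\le v\le\one_{\{u>0\}}$, and
$$\{|u^\sharp|<\eps\}\subset G_0:=\{u>-\eps,\ v=0\}.$$
By \eqref{orth},
$$(b-3\eps)\int|\nabla v|^2dA=\int\nabla v\cdot\nabla U\,dA=\int\nabla v\cdot\nabla\log q_Z\,dA .$$
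The cells $\Omega_a=\{z\in\CC:q_Z(z)=q(a)+|z-a|\}$, $a\in Z$, cover $\CC$ and overlap in null sets. By the triangle inequality, $\Omega_a$ is star-shaped with respect to $a$. In polar coordinates centered at $a$,
$$\int_{\Omega_a}\nabla v\cdot\nabla\log q_Z\,dA=\int_0^{2\pi}\!\!\int_0^{R(\theta)}\frac{\partial v}{\partial r}\,\frac r{q(a)+r}\,dr\,d\theta\le2\pi .$$
The last inequality follows by integration by parts, since $0\le v\le1$ and $r/(q(a)+r)$ increases from $0$ to $1$. Hence $\int|\nabla v|^2dA\le8\pi\,\#Z/b$. By \eqref{Za},
\begin{equation}\label{capa}
\int|\nabla v|^2dA\le\frac C{b\eps^2}\,\nu(G_0),\qquad\nu(G_0)\ge\frac{\eps^2}{16}.
\end{equation}

\emph{Step 2: the function $v$ in case} (b). Let $d(z)=\dist(z,\{u\ge0\})$ and put
$$q^\flat=\tfrac12\max(q-d,\ q/2),\qquad u^\flat=\log(2q^\flat|g|)=u+\log\max(1-d/q,\ 1/2).$$
The pair $(q^\flat,2g)$ is admissible, $q^\flat\ge q/4$, and $\{u^\flat=0\}=\Gamma$. Let $Z$ be given by Lemma \ref{net} for this pair. Define $v=\min(1,(u^\flat+2\eps)_+/\eps)$ and $G_0=\{u<\eps,\ v=1\}$. Then $\one_{\{u\ge0\}}\le v\le\one_{\{u>-2\eps\}}$ and $\{|u^\flat|<\eps\}\subset G_0$. Hence
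$$1\le\#Z\le256\,\eps^{-2}\nu(G_0).$$

Let $-2\eps<u^\flat(z)<-\eps$. Then $u(z)<0$, which forces $d(z)<2\eps q(z)$. A nearest point $\zeta$ of $\{u\ge0\}$ lies on $\Gamma$, and some $a\in Z$ satisfies $|\zeta-a|\le\eps q(\zeta)/3\le\eps q(z)/2$. So $|z-a|\le\frac52\eps q(z)\le\frac58q(z)$, and in particular $q(z)\asymp q(a)$. It follows that $\nu\{-2\eps<u^\flat<-\eps\}\le C\eps^2\#Z$. Lemma \ref{energy} for $(q^\flat,2g)$ now gives $\int|\nabla v|^2dA\le C\,\#Z$. Therefore
\begin{equation}\label{capb}
\int|\nabla v|^2dA\le\frac C{\eps^2}\,\nu(G_0),\qquad\nu(G_0)\ge\frac{\eps^2}{256}.
\end{equation}

\emph{Step 3: truncation.} Let $y=v$ in case (a) and $y=1-v$ in case (b). Put $\theta=(1+\delta/2)^{-1/2}$. If $M_0$ is large, \eqref{capa} and \eqref{capb} give
$$\int|\nabla y|^2dA\le\tfrac\delta2(1-\theta)^2\,m(G_0).$$
For $i\ge0$ let $c_i=1-\theta^i$ and $A_i=m(G_0)+m\{0<y\le c_i\}$. The sequence $(A_i)$ is positive and bounded. So there is a first index $i$ with $A_{i+1}\le(1+\delta/2)A_i$, and for this index $A_i\ge\theta^{-2i}m(G_0)$. The function $y_1=\min(1,(y-c_i)_+/(c_{i+1}-c_i))$ satisfies
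$$m\{0<y_1<1\}\le\tfrac\delta2A_i,\qquad\int|\nabla y_1|^2dA\le\frac{\theta^{-2i}}{(1-\theta)^2}\int|\nabla y|^2dA\le\tfrac\delta2A_i .$$
Take $\chi=y_1$ in case (a) and $\chi=1-y_1$ in case (b). In both cases $G=G_0\cup\{0<y\le c_i\}$, so $m(G)=A_i$ and \eqref{gain} holds.
\end{proof}

\section{Estimates of the singular values}\label{s:est}

For a cut-off $\chi$, put
$$E_\chi=\one_{\{0<\chi<1\}}+\sigma^2|\nabla\chi|^2,\qquad\cE(\chi)=\int E_\chi\,\sigma^{-2}dA .$$
Recall that $\nabla\chi=0$ almost everywhere outside $\{0<\chi<1\}$. We shall use the inequalities
\begin{equation}\label{small}
\int\frac{|\nabla\chi|}\sigma\,dA\le\cE(\chi),\qquad n(\eta,T_{E_\chi})\le\frac{\Tr T_{E_\chi}}\eta\lesssim\frac{\cE(\chi)}\eta\quad(\eta>0).
\end{equation}

\begin{lem}\label{conc}
We have $0\le T_\chi-T_\chi^2\le CT_{E_\chi}$. For $0<\theta<1$,
$$\Big|n(\theta,T_\chi)-\int\chi\,d\lambda\Big|\le C_\theta\,\cE(\chi).$$
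The second estimate also holds, with the same measure $\lambda$, for the operator $\widetilde T_\chi$ on $A^2_{\tw}$.
\end{lem}
\begin{proof}
For $f\in A^2_\omega$,
$$\langle(T_\chi-T_\chi^2)f,f\rangle=\int(\chi-\chi^2)|f|^2\omega\,dA+\|\chi f-P_\omega(\chi f)\|^2 .$$
So the first assertion follows from \eqref{minimal}. For $0\le t\le1$ we have $|\one_{\{t>\theta\}}-t|\le C_\theta(t-t^2)$. Summing over the eigenvalues of $T_\chi$ gives the second. For $\widetilde T_\chi$, apply the same argument to $\tw$ and then use \eqref{density}.
\end{proof}

\subsection{The upper estimate}

\begin{lem}\label{upper}
Let $\phi\in\mathcal B_0^\omega$, and let $F$ be a function with $F\asymp\sigma|\phi'|$. Let $s,\eps>0$, and let $\chi$ be a cut-off equal to $1$ on $\{F\ge s\}$. Then
$$n\big((1+\eps)s^2,T_{F^2}\big)\le\int\chi\,d\lambda+C_\eps\,\cE(\chi).$$
\end{lem}
\begin{proof}
We may assume $s=1$. Let $f\in A^2_\omega$ and $g=\phi'f$. On $\{\chi<1\}$ we have $F<1$, and so $|g|^2\tw\lesssim|f|^2\omega$ there. Therefore, using also \eqref{minimal} for $\tw$,
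\begin{gather}
\langle T_{F^2}f,f\rangle\le\|f\|^2+C\|\chi g\|_{\tw}^2,\label{u1}\\
\int(\chi-\chi^2)|g|^2\tw\,dA+\|\chi g-P_{\tw}(\chi g)\|_{\tw}^2\lesssim\langle T_{E_\chi}f,f\rangle.\label{u2}
\end{gather}
Let $\mathcal M\subset A^2_{\tw}$ be spanned by the eigenvectors of $\widetilde T_\chi$ with eigenvalues larger than $1/2$. Suppose that $\chi g\perp\mathcal M$ in $L^2_{\tw}$. Then $p=P_{\tw}(\chi g)$ is orthogonal to $\mathcal M$, so
$$\|p\|_{\tw}^2=\langle\chi g,p\rangle_{\tw}\le\|\sqrt\chi\,g\|_{\tw}\|\sqrt\chi\,p\|_{\tw}\le2^{-1/2}\|\sqrt\chi\,g\|_{\tw}\|p\|_{\tw}.$$
Together with \eqref{u2}, this gives
$$\|\chi g\|_{\tw}^2=\|p\|_{\tw}^2+\|\chi g-p\|_{\tw}^2\le\tfrac12\|\chi g\|_{\tw}^2+C\langle T_{E_\chi}f,f\rangle .$$
By \eqref{u1}, we obtain $\langle T_{F^2}f,f\rangle\le\|f\|^2+C'\langle T_{E_\chi}f,f\rangle$ on a subspace of codimension at most $\dim\mathcal M$. The min-max principle then gives
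$$n(1+\eps,T_{F^2})\le n(1/2,\widetilde T_\chi)+n(\eps/C',T_{E_\chi}).$$
We conclude by Lemma \ref{conc} and \eqref{small}.
\end{proof}

\begin{prop}\label{up}
There is $B_1$ such that $n(B_1s,\Hp)\le\lambda\{\sigma|\phi'|>s/2\}$ for all $\phi\in\mathcal B_0^\omega$ and $s>0$.
\end{prop}
\begin{proof}
Let $F=\sigma|\phi'|$. By \eqref{HT}, we may assume that $\max F\ge s$. Apply Proposition \ref{cut}(a) to the pair $(\sigma,\phi'/s)$, with $\eps=1/4$, $M=1$ and $b=\max(1,M_0)$. The number $\delta$ will be chosen below. We get a cut-off $\chi$ equal to $1$ on $\{F\ge e^bs\}$, with $\cE(\chi)\lesssim\delta\lambda(G)$. By Lemma \ref{upper},
$$n(2e^{2b}s^2,T_{F^2})\le\lambda\{\chi>0\}+C\delta\,\lambda(G).$$
Take $\delta=1/C$, which depends only on $\omega$. The sets $\{\chi>0\}$ and $G$ are disjoint and contained in $\{F>s/2\}$. So the result follows from \eqref{HT}.
\end{proof}

\subsection{The lower estimate}

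\begin{lem}\label{loc}
For each $\eps>0$ there is $C_\eps$ with the following property. If $f,p,\Phi$ are holomorphic on $2\DD$ and $|\Phi'(0)|\ge1$, then
$$\int_\DD|f|^2dA\le\eps\int_{2\DD}|f|^2dA+C_\eps\int_{2\DD}|\overline\Phi f-p|^2dA .$$
\end{lem}
\begin{proof}
Otherwise there are $f_n,p_n,\Phi_n$ with $|\Phi_n'(0)|\ge1$, $\int_{2\DD}|f_n|^2=1$ and $\int_\DD|f_n|^2\ge\eps$, such that $v_n=\overline{\Phi_n}f_n-p_n\to0$ in $L^2(2\DD)$. Passing to a subsequence, $f_n$ converges locally uniformly to some $f\not\equiv0$. Choose a closed annulus in $2\DD$, centered at $0$, on which $f$ has no zero. For large $n$, the functions $v_n/f_n$ are harmonic on this annulus, and they tend to $0$ in $L^2$. Hence $\overline{\Phi_n'}=\db(v_n/f_n)\to0$ uniformly on its middle circle. By the maximum principle $\Phi_n'(0)\to0$, a contradiction.
\end{proof}

\begin{prop}\label{low}
There is $B_2$ such that $n(s/B_2,\Hp)\ge\lambda\{\sigma|\phi'|\ge s\}$ for all $\phi\in\mathcal B_0^\omega$ and $s>0$.
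\end{prop}
\begin{proof}
We may assume that the compact set $S=\{\sigma|\phi'|\ge s\}$ is not empty. Put $d(z)=\dist(z,S)/\sigma(z)$ and $\chi=\min(1,(2-d)_+)$. Then $E_\chi\lesssim\one_{\{1<d<2\}}$. We first show that
\begin{equation}\label{count}
n(\theta,T_\chi)\ge\lambda(S)
\end{equation}
for some $\theta>0$ depending only on $\omega$.

Let $Z\subset\{d=1/2\}$ be maximal such that the discs $D_{1/4}(a)$, $a\in Z$, are disjoint. These discs lie in $\{0<d<1\}$. Hence
$$\Tr T_\chi\ge\lambda(S)+c\,\#Z$$
with $c>0$. If $1<d(z)<2$, the segment from $z$ to a nearest point of $S$ meets $\{d=1/2\}$. By the maximality of $Z$ and the Lipschitz bound on $\sigma$, it follows that $z\in D_3(a)$ for some $a\in Z$.

Define $J_a:A^2_\omega\to L^2_\omega$ by $J_af=\one_{D_3(a)}f$. Expand $f/e_a$ in its Taylor series on $D_6(a)$. By \eqref{ea}, this writes $J_a$ as a sum of rank one operators of norms $O(2^{-j})$, $j\ge0$. So the operator $J=(J_a)_{a\in Z}$ has trace norm at most $C\,\#Z$. By Lemma \ref{conc}, $T_\chi-T_\chi^2\le CJ^*J$. The eigenvalues $t_j$ of $T_\chi$ therefore satisfy $\sum_j\sqrt{t_j(1-t_j)}\le C\,\#Z$. For $\theta\le1/2$ we get
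$$n(\theta,T_\chi)\ge\Tr T_\chi-\sum_{t_j\le\theta}t_j\ge\lambda(S)+\big(c-C\sqrt{2\theta}\,\big)\#Z .$$
This proves \eqref{count}.

Now let $Z'\subset S$ be maximal such that the discs $D_{1/4}(a)$, $a\in Z'$, are disjoint. The discs $D_3(a)$, $a\in Z'$, cover $\{\chi>0\}$, and the discs $D_6(a)$ have bounded overlap. For $f\in A^2_\omega$, the function $\overline\phi f-\Hp f$ is holomorphic. Apply Lemma \ref{loc} on $D_6(a)$, after rescaling, to $f/e_a$ and $\Phi=\phi/s$. Using \eqref{ea} and summing over $a\in Z'$, we obtain
$$\langle T_\chi f,f\rangle\le C\eps\|f\|^2+C_\eps s^{-2}\|\Hp f\|^2 .$$
Choose $\eps=\theta/(2C)$. Let $f\neq0$ lie in the span of the eigenvectors of $T_\chi$ with eigenvalues larger than $\theta$. Then $\|\Hp f\|^2>\theta s^2\|f\|^2/(2C_\eps)$. By \eqref{count} and the min-max principle, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
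Since $\sigma\asymp\tau$, Propositions \ref{up} and \ref{low} give a constant $B$ such that
\begin{equation}\label{distr}
\cR_{\phi,\omega}(Bs)\le n(s,\Hp)\le\cR_{\phi,\omega}(s/B),\qquad s>0.
\end{equation}
If $s<s_n(\Hp)$, then $\cR_{\phi,\omega}(s/B)\ge n$, so $\cR^+_{\phi,\omega}(n)\ge s/B$. If $\cR_{\phi,\omega}(t)\ge n$, then $n(t/B,\Hp)\ge n$, so $s_n(\Hp)>t/B$. This proves the first assertion.

Inequality \eqref{distr} is \eqref{trace} for $h=\one_{(s,\infty)}$. By taking monotone limits, \eqref{trace} holds for the indicator function of every half-line contained in $(0,\infty)$. The general case follows from the formula $h=\int_0^\infty\one_{\{h>y\}}\,dy$.
\end{proof}

\section{Asymptotics}\label{s:asym}

In this section $\omega$, $\rho$, $\phi$, $F$ and $\mu$ are as in Theorem \ref{C}. We use two known facts.
\begin{itemize}
\item Under \eqref{slow}, $K(z)e^{-\varphi(z)}\asymp\rho(z)^{-2}$; see \cite{HLS} and \cite[Section 2.1]{BEMN}. Thus $\omega\in\WL$ and $\sigma\asymp\rho\asymp(\Delta\varphi)^{-1/2}$.
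\item H\"ormander's theorem \cite{Ho}: the solution of least norm of $\db v=g$ satisfies $\|v\|^2\le\int|g|^2(\Delta\varphi)^{-1}\omega\,dA$. Thus $\Hp^*\Hp\le T_{F^2}$.
\end{itemize}

\begin{lem}\label{sharpcount}
Let $s,\eps>0$ and let $\chi$ be a cut-off.
\begin{enumerate}
\item If $\chi=1$ on $\{F\ge s\}$, then $n(e^\eps s,\Hp)\le\int\chi\,d\mu+C_\eps\cE(\chi)$.
\item If $F\ge s$ on the support of $\chi$, then $n(e^{-\eps}s,\Hp)\ge\int\chi\,d\mu-C_\eps\cE(\chi)$.
\end{enumerate}
\end{lem}
\begin{proof}
On $D_1(a)$, the function $\log|e_a|^2-\varphi$ has bounded oscillation by \eqref{ea}, and its Laplacian is $O(\sigma(a)^{-2})$. So its gradient at $a$ is $O(1/\sigma(a))$. By Lemma \ref{local}, $|\nabla(\log K-\varphi)|\lesssim1/\sigma$. Lemma \ref{ward} and \eqref{small} then give
$$\Big|\int\chi\,d\lambda-\int\chi\,d\mu\Big|\lesssim\cE(\chi).$$
It therefore suffices to prove both assertions with $\lambda$ in place of $\mu$. The first one follows from Lemma \ref{upper}.

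For the second, let $f\in A^2_\omega$ and $\psi=\chi f/\phi'$. This is a compactly supported Lipschitz function, and $\db\psi=f\,\db\chi/\phi'$. Integration by parts gives
$$\langle T_\chi f,f\rangle=\langle\db\Hp f,\psi\rangle=-\langle\Hp f,\partial\psi-\psi\,\partial\varphi\rangle .$$
It also gives the basic identity of \cite{Ho},
$$\|\partial\psi-\psi\,\partial\varphi\|^2=\int\big(|\psi|^2\Delta\varphi+|\db\psi|^2\big)\omega\,dA=\int\Big(\chi^2+\frac{|\db\chi|^2}{\Delta\varphi}\Big)\frac{|f|^2}{F^2}\,\omega\,dA .$$
Hence
$$s^2\langle T_\chi f,f\rangle^2\le\|\Hp f\|^2\big(\|f\|^2+C\langle T_{E_\chi}f,f\rangle\big).$$
Let $0<\eta<1$. The inequalities $\langle T_\chi f,f\rangle\ge(1-\eta)\|f\|^2$ and $\langle T_{E_\chi}f,f\rangle\le\eta\|f\|^2$ both hold on a subspace of dimension at least $n(1-\eta,T_\chi)-n(\eta,T_{E_\chi})$. If $\eta$ is small in terms of $\eps$, every nonzero $f$ in this subspace satisfies $\|\Hp f\|>e^{-\eps}s\|f\|$. We conclude by Lemma \ref{conc} and \eqref{small}.
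\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $0<\eps\le1/4$, and let $C_\eps$ be the constant of Lemma \ref{sharpcount}. Let $\delta>0$ be small in terms of $\eps$ and $\omega$, and put $M=\max(1,M_0(\eps,\delta))/(4\eps)$.

By \eqref{slow}, if $c>0$ is small enough, the function $\rho_c=\min(\rho,c)$ is $M^{-1/2}$-Lipschitz and satisfies $\rho_c\sqrt{\Delta\varphi}\le e^\eps$ on $\DD$. Choose a disc $X=\{|z|\le r_0\}$ such that $\phi'$ has no zero on $\partial X$, and such that $\rho_c=\rho$ and $\rho\sqrt{\Delta\varphi}\ge e^{-\eps}$ outside $X$.

For small $s>0$, we apply Proposition \ref{cut} to the pair $(M^{1/2}\rho_c,\ M^{-1/2}\phi'/s)$, with $b=4\eps$. Here $u=\log(\rho_c|\phi'|/s)$ and $dm=\rho_c^{-2}dA$. We have
$$F\ge e^{u-\eps}s\quad\text{on }\DD,\qquad\qquad F\le e^{u+\eps}s\ \text{ and }\ d\mu\ge\tfrac16\,dm\quad\text{outside }X.$$
Let $\chi$ and $G$ be given by either case of the proposition. Since $\rho_c\le\rho\lesssim\sigma$, we have $\cE(\chi)\le C\delta\,m(G)$, with $C$ independent of $\delta$, $M$ and $c$. So we can fix $\delta$ such that $C_\eps\cE(\chi)\le m(G)/24$.

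As $s\to0$, the set $X_s=X\cap\{u<4\eps\}$ decreases to a finite set. So $m(X_s)$ and $\mu(X_s)$ tend to $0$. On the other hand, $G\cap X\subset X_s$, and $m(G)$ is bounded below by \eqref{gain}. For small $s$ we thus have $\mu(G\setminus X)\ge m(G)/12$ and $\mu(X_s)\le m(G)/24$. Hence
\begin{equation}\label{absorb}
C_\eps\cE(\chi)+\mu(X_s)\le\mu(G\setminus X).
\end{equation}

Take first $\chi$ from case (a). For small $s$ it equals $1$ near $\partial X$. So $\chi_1=\max(\chi,\one_X)$ is a cut-off, $\cE(\chi_1)\le\cE(\chi)$, and $\chi_1=1$ on $\{F\ge e^{5\eps}s\}$. By Lemma \ref{sharpcount}(1) and \eqref{absorb},
\begin{align*}
n(e^{6\eps}s,\Hp)&\le\mu(X\setminus X_s)+\mu(\{\chi>0\}\setminus X)+\mu(G\setminus X)\\
&\le\mu\{u>-\eps\}\le\mu\{F>e^{-2\eps}s\}.
\end{align*}
Take next $\chi$ from case (b). Then $F\ge e^{-3\eps}s$ on its support, and $\{\chi=1\}$ is the disjoint union of $\{u\ge\eps\}$ and $G$. By Lemma \ref{sharpcount}(2) and \eqref{absorb},
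$$n(e^{-4\eps}s,\Hp)\ge\mu\{u\ge\eps\}+\mu(X_s)\ge\mu\{F>e^{2\eps}s\}.$$

We have shown that, for all small $t$,
$$\mu\{F>e^{6\eps}t\}\le n(t,\Hp)\le\mu\{F>e^{-8\eps}t\}.$$
The sequences $s_n(\Hp)$ and $F^+(n)$ tend to $0$. Arguing as in the proof of Theorem \ref{A}, we get $e^{-6\eps}F^+(n)\le s_n(\Hp)\le e^{8\eps}F^+(n)$ for large $n$. Since $\mu(\DD)=\infty$, we have $F^+(n)>0$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Two examples}\label{s:ex}

The first example gives the asymptotics at the critical decay for nonradial weights. Here $H^p$ is the Hardy space.

\begin{cor}\label{explicit}
Let $\beta>0$, and let $a$ be positive and continuous on $\overline\DD$. Let $\omega=e^{-\varphi}$, where $\varphi\in C^2(\DD)$ and $\Delta\varphi=a(z)(1-|z|^2)^{-2-\beta}$. Put $p=\frac{2(1+\beta)}{2+\beta}$. If $\phi'\in H^p$, then
$$\lim_{n\to\infty}n^{1/p}s_n(\Hp)=\Big(\frac1{1+\beta}\int_0^{2\pi}|\phi'(e^{i\theta})|^p\,a(e^{i\theta})^{\frac1{2+\beta}}\,\frac{d\theta}{2\pi}\Big)^{1/p}.$$
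\end{cor}
\begin{proof}
Let $a_1$ be the Poisson integral of $a|_\TT$. Then \eqref{slow} holds with $\rho=a_1^{-1/2}(1-|z|^2)^{1+\beta/2}$. Since $|\phi'|=O((1-|z|)^{-1/p})$, we have $\phi\in\mathcal B_0^\omega$. Write $z=re^{i\theta}$ and $1-r^2=t^{2/(2+\beta)}y$. Then
$$t^p\mu\{F>t\}=\int_0^{2\pi}\!\!\int_0^{t^{-2/(2+\beta)}}\one_{\{y^{2+\beta}|\phi'(z)|^2>a(z)\}}\,a(z)\,\frac{dy}{y^{2+\beta}}\,\frac{d\theta}{2\pi}.$$
The radial maximal function of $\phi'$ is in $L^p(\TT)$, so dominated convergence applies as $t\to0$. The limit is $\frac1{1+\beta}\int_0^{2\pi}|\phi'|^pa^{1/(2+\beta)}\frac{d\theta}{2\pi}$. Theorem \ref{C} completes the proof.
\end{proof}

For $\phi=z$ and $a|_\TT=\alpha\beta(1+\beta)$, the limit equals $\big((\alpha\beta)^{1/(1+\beta)}/(1+\beta)\big)^{1/2}$. This agrees with the constant computed by Laplace's method in \cite[Section 8]{BEMN}.

The second example shows that Theorem \ref{A} fails for a weight just outside $\WL$.

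\begin{prop}\label{sharp}
Let $\ell(z)=\log\frac e{1-|z|^2}$ and $\omega=(1-|z|^2)^{-1}\ell^{-2}$. Then $\tau_\omega^2\asymp(1-|z|^2)^2\ell$. For $\phi_a(z)=\frac{a-z}{1-\overline az}$ we have
$$\lim_{|a|\to1}\cR^+_{\phi_a,\omega}(1)=0,\qquad\liminf_{|a|\to1}\|H_{\overline{\phi_a}}\|\ge\tfrac12 .$$
\end{prop}
\begin{proof}
We have $\|z^n\|^2\asymp1/\log(n+2)$. So $K(z)\asymp\ell(z)/(1-|z|^2)$, which gives the estimate of $\tau_\omega$. By a M\"obius change of variable and dominated convergence,
$$\int(\tau_\omega|\phi_a'|)^{3/2}d\lambda_\omega\asymp\int\frac{\ell(\phi_a(z))^{-1/4}}{(1-|z|^2)^{1/2}}\,dA(z)\longrightarrow0\qquad(|a|\to1).$$
Chebyshev's inequality gives the first limit. Next, $H_{\overline{\phi_a}}k_a=\overline{\phi_a}k_a$ and $|k_a|^2\omega\le\tau_\omega^{-2}$. Therefore
$$\|H_{\overline{\phi_a}}k_a\|^2\ge\tfrac14\big(1-\lambda_\omega\{|\phi_a|<1/2\}\big).$$
Finally, $\lambda_\omega\{|\phi_a|<1/2\}\asymp1/\ell(a)$ tends to $0$.
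\end{proof}

\end{document}
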